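\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\title[The Brian\c{c}on-Skoda theorem on a singular variety]
{A short proof of the Brian\c{c}on-Skoda theorem on a singular variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\Ok{{\mathcal O}}
\def\I{{\mathcal I}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\w{\wedge}
\def\dbar{\bar\partial}
\def\codim{{\rm codim}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give an elementary proof of Huneke's uniform Brian\c{c}on-Skoda theorem
for a reduced analytic germ of pure dimension. It rests on Kronecker's
interpolation formula and the maximum principle in one variable. We also give
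a short proof, without residue currents or resolution of singularities, of the
sharper statement of Andersson, Samuelsson, and Sznajdman for ideals with few
generators.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Ok$ for the ring of germs of holomorphic functions at $0\in\C^n$, and
put $|\fa|=\sum|a_j|$ for an ideal $\fa=(a_1,\ldots,a_m)$. The theorem of
Brian\c{c}on and Skoda, \cite{BS}, says that $\phi\in\fa^\ell$ whenever
$|\phi|\le C|\fa|^{\min(m,n)+\ell-1}$. On a singular variety a larger exponent
may be needed, but Huneke, \cite{Hu}, showed that the excess is bounded
independently of $\fa$ and $\ell$. Andersson, Samuelsson, and Sznajdman,
\cite{ASS}, reproved this analytically, and found conditions under which the
exponent $m+\ell-1$ still suffices.

To state their theorem, let $Z\subset\C^n$ be a reduced germ at $0$ of pure
dimension $d=n-p$, with ideal $\I$ and local ring $\Ok_Z=\Ok/\I$. Put
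$Z^0=Z_{sing}$. For $r>0$, let $Z^r$ be the set where the $(p+r)$th map in a
free resolution of $\Ok/\I$ drops rank; equivalently, where the sheaf $\Ok_Z$
has projective dimension at least $p+r$ over $\Ok_{\C^n}$. These analytic sets
decrease with $r$ and are empty for large $r$. The zero set of $\fa$ in $Z$ is
denoted by $Z^\fa$. Codimensions in the theorem are counted in $Z$, and the
empty set has infinite codimension.

\begin{thm}\label{main}
Let $Z$ be a reduced analytic germ of pure dimension.

\noindent (i) There is an integer $\mu$ such that, for all ideals
$\fa\subset\Ok_Z$, all $\phi\in\Ok_Z$, and all $\ell\ge1$,
$$
|\phi|\le C|\fa|^{\mu+\ell-1}\quad\Longrightarrow\quad\phi\in\fa^\ell.
$$

\noindent (ii) Suppose that $\fa=(a_1,\ldots,a_m)\subset\Ok_Z$ satisfies
\begin{equation}\label{codim}
\codim(Z^r\cap Z^\fa)\ge m+1+r,\quad r\ge0.
\end{equation}
Then, for all $\phi\in\Ok_Z$ and all $\ell\ge1$,
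$$
|\phi|\le C|\fa|^{m+\ell-1}\quad\Longrightarrow\quad\phi\in\fa^\ell.
$$
\end{thm}

The proof in \cite{ASS} multiplies a residue current for $\fa^\ell$ by one for
a free resolution of $\Ok_Z$. It needs a structure theorem for the latter
current, and Hironaka's theorem. Huneke's proof of (i) starts from a uniform
multiplier, that is, a fixed $c$ for which the size condition gives
$c\phi\in\fa^\ell$. This comes from the Jacobian theorem of Lipman and Sathaye,
\cite{LS}. Combining such multipliers with uniform annihilators of the homology
of free complexes, he obtains a uniform Artin-Rees lemma, by which $c$ can be
cancelled; see also \cite{HR}. Recently Ma, McDonald, R.G., and Schwede,
\cite{MMRS}, gave a very short proof of a Brian\c{c}on-Skoda theorem in the
derived category. They deduce uniform multipliers from it by means of regular
alterations or local uniformization, and then appeal to \cite{Hu} to get (i).
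Both papers cover far more general rings than ours. Sznajdman, \cite{Sz}, has
proved the uniform Artin-Rees lemma by residue currents.

For (i) we keep Huneke's plan, but prove each step from textbook facts about
analytic sets and local rings. In Section~\ref{trace} the multiplier is read
off from an explicit finite sum. In Section~\ref{ar} the Artin-Rees lemma is
obtained by dividing by one Weierstrass polynomial at a time. No homological
algebra, blow-up, or $\dbar$-equation occurs, and the classical
Brian\c{c}on-Skoda theorem is not assumed. For (ii) we solve a single Koszul
equation on $Z_{reg}$ in Section~\ref{koszul}, and cross $Z_{sing}$ by Scheja's
form of the Riemann extension theorem in $\C^n$. Both proofs are completed in
Section~\ref{proof}. Standard facts on analytic sets, for which we refer to
\cite{Dem} and \cite{GR}, are used without comment. Everything is trivial for
the unit ideal, so $\fa$ is always assumed to be proper.

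\section{Division obtained from a trace formula}\label{trace}

Write $x=(z,w)\in\C^d\times\C^p$. By a \emph{Weierstrass system} we mean a
tuple $f=(f_1,\ldots,f_p)$, where $f_j=f_j(z,w_j)$ is a Weierstrass polynomial
in $w_j$ of positive degree whose discriminant is not identically zero. We put
$$
V=\{f=0\},\qquad
J=\det\frac{\partial f}{\partial w}=\prod_j\frac{\partial f_j}{\partial w_j}.
$$
The set $V$ is finite over $\C^d$ and is defined by $p$ equations, so it has
pure dimension $d$. We allow $p=0$, in which case $V=\C^n$ and $J=1$.

\begin{lma}\label{system}
Let $Z$ be a reduced germ of pure dimension $d$ with ideal $\I$. In suitable
linear coordinates there are a Weierstrass system $f$ and a germ $b\in\Ok$,
vanishing on $V\setminus Z$, such that $b\I\subset(f)\subset\I$ and $bJ$ is a
nonzerodivisor modulo $\I$.
\end{lma}

\begin{proof}
Choose coordinates such that $\Ok_Z$ is finite over $\C\{z\}$. Then $\I$
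contains a Weierstrass polynomial $f_j(z,w_j)$ for each $j$, and since $\I$ is
radical we can remove multiple factors. This gives a Weierstrass system, and
$Z$ is a union of components of $V$. Let $b$ vanish on the remaining components
but not identically on any component of $Z$.

For $z$ outside the zeros of the discriminants, the fiber of $V$ is a product
of sets with $\deg f_1,\ldots,\deg f_p$ elements, and $J\ne0$ on it. Hence $bJ$
vanishes identically on no component of $Z$. By Weierstrass division, any
$g\in\Ok$ is congruent modulo $(f)$ to a polynomial in $w$ of degree less than
$\deg f_j$ in each $w_j$. If $g=0$ on $V$, this polynomial vanishes on the
product sets and so is zero. Thus $b\I\subset(f)$.
\end{proof}

The next statement is of Lipman-Sathaye type. Its proof is a variant, with
finite sums in place of integrals, of the residue arguments for the smooth case
in \cite{LT} and \cite{BGVY}.

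\begin{prop}\label{jac}
Let $f$ be a Weierstrass system, $\fa\subset\Ok$ an ideal, and $\ell\ge1$. If
$\phi\in\Ok$ and $|\phi|\le C|\fa|^{d+\ell}$ on $V$, then
$J\phi\in\fa^\ell+(f)$.
\end{prop}

\begin{proof}
If $d=0$, then $(f)$ is the maximal ideal $\fm$ and $\phi(0)=0$, so assume that
$d\ge1$. By Krull's intersection theorem it suffices to treat the ideals
$\fa+\fm^s$, $s\ge 1$, so we may take $\fa$ to be $\fm$-primary. Then
$\fa\Ok_V$ has a reduction with $d$ generators, \cite{NR}. Thus there is a tuple
$a=(a_1,\ldots,a_d)$ in $\fa$ with $|\fa|\le C|a|$ on $V$.

Let $\Omega\subset\C^n$ be a ball about $0$ such that all our functions are
holomorphic near $\overline\Omega$. Since $a$ has an isolated zero on $V$, we
can choose a representative $V\subset\Omega$ such that $a\colon V\to B$ is a
finite branched covering of a ball $B\subset\C^d$ about $0$. Outside a proper
analytic subset $\Sigma\subset B$ it has local holomorphic inverses
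$\zeta^i(t)=(z^i(t),w^i(t))$, $1\le i\le\nu$. Put
$\rho_i=\det(\partial z^i/\partial t)$. The projection $z\colon V\to\C^d$ is
bounded and at most $\prod\deg f_j$ to one, so a change of variables gives
\begin{equation}\label{volume}
\int_{B\setminus\Sigma}\sum_i|\rho_i|^2\,d\lambda<\infty,
\end{equation}
where $\lambda$ is Lebesgue measure.

Let $F=(a,f)\colon\Omega\to\C^n$, and define
$$
h(\zeta,x)=\int_0^1F'\big(x+s(\zeta-x)\big)\,ds,\qquad H=\det h,
$$
so that $F(\zeta)-F(x)=h(\zeta,x)(\zeta-x)$. The trace
$$
G(t,x)=\sum_{i=1}^\nu\phi(\zeta^i(t))\,H(\zeta^i(t),x)\,\rho_i(t)
$$
is holomorphic on $(B\setminus\Sigma)\times\Omega$. We claim that
\begin{equation}\label{kron}
G(a(x),x)=J(x)\phi(x),\qquad x\in V,\ a(x)\notin\Sigma;
\end{equation}
this is a form of Kronecker's interpolation formula. Let $t=a(x)$. Then
$F(\zeta^i)=F(x)$ for every $i$, so $H(\zeta^i,x)=0$ except for the one index
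with $\zeta^i=x$. For that index, differentiation of $F(\zeta^i(t))=(t,0)$ gives
$$
F'(x)
\begin{pmatrix}\partial z^i/\partial t&0\\ \partial w^i/\partial t&I\end{pmatrix}
=\begin{pmatrix}I&\partial a/\partial w\\ 0&\partial f/\partial w\end{pmatrix}.
$$
Taking determinants we get $H(x,x)\rho_i=J(x)$, and \eqref{kron} follows.

Now $H$ is bounded and $|\phi(\zeta^i(t))|\le C|t|^{d+\ell}$. By
\eqref{volume},
$$
\int_{|t|<\epsilon}|G(t,x)|^2\,d\lambda(t)\le C\epsilon^{2d+2\ell}
$$
for all $x\in\Omega$ and all $\epsilon$ up to the radius of $B$. In particular
$G$ is square integrable, and therefore extends holomorphically to
$B\times\Omega$. Write $G=\sum G_\alpha(x)t^\alpha$. Monomials are orthogonal on
balls, so the last integral equals
$\sum\gamma_\alpha|G_\alpha(x)|^2\epsilon^{2d+2|\alpha|}$ with constants
$\gamma_\alpha>0$. Letting $\epsilon\to0$ we find that $G_\alpha=0$ for
$|\alpha|<\ell$. Hence the germ $G(a(x),x)$ lies in $\fa^\ell$. By \eqref{kron}
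and continuity it agrees with $J\phi$ on $V$, and we saw in the proof of
Lemma~\ref{system} that a germ vanishing on $V$ lies in $(f)$.
\end{proof}

\section{The uniform Artin-Rees lemma}\label{ar}

We need a classical inequality, familiar from the Malgrange-Ehrenpreis theorem.
If $P$ is a monic polynomial of degree $k$ in one variable and $h$ is
holomorphic near the disc $|\tau|\le r$, then
\begin{equation}\label{max}
|h(0)|\le r^{-k}\max_{|\tau|=r}|Ph|.
\end{equation}
To see this, replace each factor $\tau-\beta$ of $P$ by $r-\bar\beta\tau/r$,
which has the same modulus on the circle, and apply the maximum principle.

\begin{lma}\label{generic}
For each Weierstrass system $f=(f_1,\ldots,f_p)$ there is an integer $N\ge0$
such that, for all ideals $\fa\subset\Ok$ and all $\ell\ge1$,
$$
J^p\big((f)\cap\fa^{\ell+N}\big)\subset\fa^\ell\cdot(f).
$$
\end{lma}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. If $w_p$ is counted among
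the $z$-variables, then $f'=(f_1,\ldots,f_{p-1})$ is a Weierstrass system. Let
$V'$, $J'$, and $N'$ belong to it; thus $\dim V'=d+1$ and $J'$ divides $J$. Put
$k=\deg f_p$ and $N=N'+d+1+k$.

Let $g=\sum h_jf_j\in\fa^{\ell+N}$, and let $x\in V'$ be close to $0$. The disc
with center $x$ and small radius $r$ in the $w_p$-direction lies in $V'$, so
$g=h_pf_p$ on it. Since $|\fa|$ is Lipschitz continuous,
$|\fa|\le|\fa|(x)+Cr$ on this disc. Hence \eqref{max} gives
$$
|h_p(x)|\le Cr^{-k}\big(|\fa|(x)+r\big)^{\ell+N},
$$
with $C$ independent of $x$ and $r$. Letting $r\to|\fa|(x)$ we obtain
$|h_p|\le C|\fa|^{d+1+\ell+N'}$ on $V'$. By Proposition~\ref{jac} there is
$\psi\in\fa^{\ell+N'}$ with $J'h_p-\psi\in(f')$. Therefore
$$
J'g-\psi f_p\in(f')\cap\fa^{\ell+N'}.
$$
Multiplying by $(J')^{p-1}$ and using the induction hypothesis, we conclude that
$(J')^pg\in\fa^\ell\cdot(f)$.
\end{proof}

As in \cite{Hu}, Noetherian induction removes the multiplier. The result is
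Huneke's uniform Artin-Rees lemma for ideals in $\Ok$.

\begin{prop}\label{uar}
For each ideal $\fb\subset\Ok$ there is an integer $N\ge0$ such that
$\fb\cap\fa^{\ell+N}\subset\fa^\ell\fb$ for all ideals $\fa\subset\Ok$ and all
$\ell\ge1$.
\end{prop}

\begin{proof}
Otherwise let $\fb$ be a maximal counterexample. It is a proper ideal, so
$\Ok/\fb$ has an associated prime $\fp=(\fb:q)$. Apply Lemma~\ref{system} to the
zero set of $\fp$ and put $c=bJ^p$, where $p$ is the codimension of this set.
Then $c\notin\fp$, and since $b\fp\subset(f)\subset\fp$, Lemma~\ref{generic}
gives $N_1$ such that
\begin{equation}\label{prime}
c\,(\fp\cap\fa^{\ell+N_1})\subset\fa^\ell\fp
\end{equation}
for all $\fa$ and $\ell$. As $cq\notin\fb$, the proposition holds for $\fb+(cq)$
with some integer $N_2$.

Thus any $g\in\fb\cap\fa^{\ell+N_1+N_2}$ can be written $g=g'+cqh$ with
$g'\in\fa^{\ell+N_1}\fb$ and $h\in\fa^{\ell+N_1}$. Then $cqh\in\fb$, so
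$ch\in\fp$, and hence $h\in\fp$. By \eqref{prime},
$cqh\in q\,\fa^\ell\fp\subset\fa^\ell\fb$. So $g\in\fa^\ell\fb$, and $\fb$ is not
a counterexample.
\end{proof}

\section{The Koszul complex associated to $\fa^\ell$}\label{koszul}

This section is needed only for part (ii). Let $a_1,\ldots,a_m$ be holomorphic
on a representative of $Z$. Introduce variables $t_1,\ldots,t_m$ and a basis
$e_1,\ldots,e_m$ of $\C^m$, and let $K$ be the Koszul complex
$$
K_j=\Ok_Z[t]/(t)^\ell\otimes\Lambda^j\C^m,\qquad \delta e_i=a_i-t_i,
$$
with $K_j$ placed in degree $-j$, $0\le j\le m$. Each $K_j$ is a free
$\Ok_Z$-module of finite rank, and the substitution $t=a$ shows that
\begin{equation}\label{hzero}
K_0/\delta K_1=\Ok_Z/\fa^\ell.
\end{equation}
Since $t_i$ is nilpotent, $a_i-t_i$ is invertible where $a_i\ne0$. Hence $K$ is
exact outside $Z^\fa$.

A holomorphic function $\phi$ on $Z$ is a section of $K_0$, and so defines a
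class $[\phi]$ in the hypercohomology group $\HH^0(Z,K)$. The proof of the next
lemma is Andersson's argument from \cite{A0} and \cite{A2}, with $K$ in place of
an Eagon-Northcott complex. The main theorem of \cite{MMRS} is an algebraic
counterpart.

\begin{lma}\label{reg}
If $|\phi|\le C|\fa|^{m+\ell-1}$, then $[\phi]$ restricts to zero in
$\HH^0(Z_{reg},K)$.
\end{lma}

\begin{proof}
Let the $e_i$ anticommute with $1$-forms, so that $\delta$ anticommutes with
$\dbar$. By the Dolbeault lemma, $\HH^*(Z_{reg},K)$ is computed by $K$-valued
$(0,*)$-currents with the differential $\nabla=\delta-\dbar$. So we must solve
$\nabla v=\phi$ on each connected component $X$ of $Z_{reg}$. If
$X\subset Z^\fa$, then $\phi=0$ on $X$ and we take $v=0$. Otherwise define, on
$X\setminus Z^\fa$,
$$
\sigma=\frac{\sum\bar a_ie_i}{\sum\bar a_i(a_i-t_i)},\qquad
u=\sum_{j=1}^m\sigma\w(\dbar\sigma)^{j-1};
$$
the denominator is inverted by a finite geometric series. We have
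$\delta\sigma=1$ and $\delta\dbar\sigma=0$. Moreover
$(\dbar\sigma)^m=\delta(\sigma\w(\dbar\sigma)^m)=0$, because
$\Lambda^{m+1}\C^m=0$. It follows that $\nabla u=1$.

Let $\pi\colon Y\to X$ be the normalized blow-up of $\fa$. Locally on $Y$ we have
$\pi^*a=a_0a'$, with $a_0$ a holomorphic function and $a'$ a nonvanishing
holomorphic tuple, and then
$$
\pi^*\sigma=\frac{\sum\bar a_i'\,e_i/a_0}{\sum\bar a_i'\,(a_i'-t_i/a_0)}.
$$
Hence the coefficient of $t^\alpha e_I$ in $\pi^*u$ is a smooth form divided by
$a_0^{|\alpha|+|I|}$, where $|\alpha|+|I|\le\ell-1+m$. The function
$\pi^*\phi/a_0^{m+\ell-1}$ is locally bounded, and so holomorphic since $Y$ is
normal. Therefore $\pi^*(\phi u)$ extends to a smooth form $\tilde v$ on $Y$, and
$\nabla\tilde v=\pi^*\phi$ by continuity. By Stokes' theorem on the analytic
space $Y$, the current $v=\pi_*\tilde v$ satisfies $\nabla v=\phi$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

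\begin{proof}[Proof of (i)]
Take $f$ and $b$ from Lemma~\ref{system} and put $c=bJ$. Let $N$ be given by
Proposition~\ref{uar} for the ideal $\I+(c)$. We show that $\mu=d+N+1$ works.

Lift $\fa$ and $\phi$ to $\Ok$, and suppose that $|\phi|\le C|\fa|^{d+N+\ell}$ on
$Z$. Since $b$ vanishes on $V\setminus Z$, the germ $b\phi$ satisfies such an
estimate on all of $V$. By Proposition~\ref{jac}, $c\phi$ is congruent modulo
$\I$ to some $g\in\fa^{\ell+N}$, and
$$
g\in\big(\I+(c)\big)\cap\fa^{\ell+N}\subset\I+c\,\fa^\ell.
$$
Thus $c(\phi-\psi)\in\I$ for some $\psi\in\fa^\ell$. As $c$ is a nonzerodivisor
modulo $\I$, we have $\phi=\psi$ in $\Ok_Z$.
\end{proof}

For the second part we use Scheja's extension theorem, \cite{Sch}, in terms of
local cohomology sheaves: \emph{if $W$ is an analytic subset of codimension at
least $q$ in an open subset of $\C^n$, then $\mathcal H^i_W(\Ok_{\C^n})=0$ for
$i<q$.} As in \cite{ASS}, the sets $Z^r$ are dealt with one at a time.

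\begin{proof}[Proof of (ii)]
Choose a representative of $Z$ on which \eqref{codim} and the estimate for
$\phi$ hold. It suffices to show that $[\phi]=0$ in $\HH^0(Z,K)$, for then the
germ of $\phi$ is zero in \eqref{hzero}. By Lemma~\ref{reg}, $[\phi]$ vanishes on
$Z\setminus Z^0$. Since $Z^r$ is empty for large $r$, it remains to see that
\begin{equation}\label{inj}
\HH^0(Z\setminus Z^{r+1},K)\to\HH^0(Z\setminus Z^r,K)
\end{equation}
is injective for each $r\ge0$.

Put $U=Z\setminus Z^{r+1}$, $S=U\cap Z^r$, and $W=S\cap Z^\fa$. The kernel of
\eqref{inj} is the image of $\HH^0_S(U,K)$. This group equals $\HH^0_W(U,K)$,
because $K$ is exact in a neighborhood of $S\setminus W$.

By \eqref{codim}, $W$ has codimension at least $p+r+m+1$ in $\C^n$, so
$\mathcal H^i_W(\Ok_{\C^n})=0$ for $i\le p+r+m$. Near each point of $U$, the sheaf
$\Ok_Z$ has a free $\Ok_{\C^n}$-resolution of length at most $p+r$. Splitting it
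into short exact sequences, each of which costs one degree, we get
$\mathcal H^i_W(\Ok_Z)=0$ for $i\le m$. Hence $H^i_W(U,\Ok_Z)=0$ for $i\le m$.
Now $\HH^0_W(U,K)$ has a finite filtration whose quotients are subquotients of
the groups $H^j_W(U,K_j)$, $0\le j\le m$. These vanish since the $K_j$ are free.
So $\HH^0_W(U,K)=0$, and \eqref{inj} is injective.
\end{proof}

\begin{remark}
Theorem~\ref{main} (i) asserts only that $\mu$ exists. Our value $d+N+1$ involves
the Artin-Rees number of one ideal attached to $Z$. Since $N$ is found by
Noetherian induction, we claim no numerical bound for it.
\end{remark}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
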